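\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{PT}{Payne's Theorem}
\newtheorem*{ZI}{Zhang's Inequality}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\A{\mathcal{A}}
\def\adele{\A_{\mathbb{A}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\dt}{det}

\begin{document}

\title{Adelic amoebas and irrational halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne found the obstructions that can keep the adelic amoeba of a subvariety of a torus from meeting an open halfspace of complementary dimension with rational boundary. We extend his theorem to open halfspaces of any dimension with arbitrary real boundary, over number fields and over function fields of any characteristic, and we prove a converse. In particular, the halfspace conjecture of Einsiedler, Kapranov, and Lind holds in full for every subvariety that avoids Payne's obstructions. The proof uses the Hodge index theorem and the growth of heights under monomial maps.
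\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field or the function field $k(C)$ of a curve, let $T$ be a split torus with cocharacter lattice $N$, and let $X \subset T$ be an $r$-dimensional subvariety over $K$. Each place $p$ of $K$ gives an amoeba $\A_p(X) \subset N_\R$, and together these form the adelic amoeba $\adele(X)$. The directions that occur in $\adele(X)$ describe the nonexpansive behavior of an associated algebraic dynamical system \cite{ELMW}, \cite[Section~4]{EKL}.

By an open halfspace we mean a set $H = \partial H + \R_{>0} \cdot v$, where $\partial H \subset N_\R$ is a linear subspace and $v \notin \partial H$. Einsiedler, Kapranov, and Lind conjectured that an adelic amoeba that lies in no hyperplane meets every open halfspace of codimension $r$ \cite[Section~2.3]{EKL}; see also \cite{AIM}. Payne gave counterexamples and identified their source when $\partial H$ is rational.

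\begin{PT} \cite[Theorem~1.1]{Payne}
Suppose $H$ has codimension $r$, has rational boundary, and does not meet $\adele(X)$. Then, in the quotient of $T$ by the subtorus corresponding to $\partial H$, the closure of the image of $X$ has codimension at least two, or is defined over $k$ (if $K = k(C)$), or is a torsion translate of a subtorus (if $K$ is a number field).
\end{PT}

The conjecture, however, concerns all real halfspaces, and once $X$ has codimension two or more almost all of them have irrational boundary. We know of no earlier treatment of this case. It does not follow from the rational case by passing to a limit, because the points of $\adele(X)$ on nearby rational halfspaces may drift toward $\partial H$.

Our main result places no restriction on $H$. For a quotient $T'$ of $T$ by a subtorus, we write $\phi: N_\R \to N'_\R$ for the induced linear map, $X'$ for the closure of the image of $X$, and $H'$ for $\phi(H)$. We write $\Trop(X)$ for the tropicalization of $X$ with respect to the trivial valuation. This is a fan, and it equals $\A_p(X)$ for almost all $p$.

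\begin{theorem} \label{main}
Let $H \subset N_\R$ be any open halfspace. If $H$ is disjoint from $\adele(X)$, then there is a quotient torus $T'$ such that $H'$ is disjoint from $\Trop(X')$ and one of the following holds.
\begin{enumerate}
\item $\codim X' > \dim H'$.
\item $\codim X' = \dim H'$, $K = k(C)$, and $X'$ is defined over $k$.
\item $\codim X' = \dim H'$, $K$ is a number field, and $X'$ is a torsion point.
\end{enumerate}
Conversely, suppose such a quotient exists. In cases \textup{(2)} and \textup{(3)}, $H$ is disjoint from $\adele(X)$. In case \textup{(1)}, $H$ is disjoint from $\adele(tX)$ for some $t \in T(K)$.
\end{theorem}

\noindent Thus we have an exact criterion, except in case (1), where the dimensions in some quotient are too small for an intersection to be expected. There the answer depends on the position of $X$, and Example~\ref{runge} shows that the translation cannot be omitted.

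Theorem~\ref{main} contains Payne's Theorem, as we explain in Section~\ref{section:proof}. It also shows that every counterexample to the conjecture has one of Payne's obstructions.

\begin{corollary} \label{EKL}
Assume $r < \dim T$, and consider the following condition.
\begin{itemize}
\item[$(*)$] In every quotient torus of dimension $r+1$, $X'$ is a hypersurface. It is not defined over $k$ if $K = k(C)$, and it is not a torsion translate of a subtorus if $K$ is a number field.
\end{itemize}
If $(*)$ holds, then $\adele(X)$ meets every open halfspace $H$ of codimension $r$. Moreover, there is an $\epsilon > 0$ such that every such $H$ contains a point $v \in \adele(X)$ at distance at least $\epsilon(1+|v|)$ from $\partial H$.

If $K$ is a function field and $(*)$ fails, then $\adele(X)$ misses some rational open halfspace of codimension $r$.
\end{corollary}

The proof has a geometric part and an arithmetic part. The geometric part, Theorem~\ref{projection}, describes the sum of a tropical variety and a real subspace, and produces the quotient $T'$. In characteristic zero its dimension formula can be deduced from Ax's theorem \cite{Ax}, and closely related statements are due to Habegger \cite[Section~2]{Habegger12} and Gallinaro \cite[Lemma~7.9]{Gallinaro}. We give a proof by the Hodge index theorem, which is valid in all characteristics. The idea of extending the degree of a monomial map to real exponents and computing it tropically is taken from Habegger \cite{Habegger09, Habegger12}. The function field case then follows quickly, in Section~\ref{section:ff}.

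The arithmetic part is Section~\ref{section:nf}. We approximate the projection along $\partial H$ by monomial maps to $\G_m^{r+1}$ with exponents of size $q$. The images of $X$ have height $O(q^{r+1})$, and we show that the height is $o(q^{r+1})$ if $H$ misses $\adele(X)$. We then show that this smaller growth forces $X$ into a torsion translate of a proper subtorus. This last step is an asymptotic counterpart of the theorem of Boyd, Lawton, and Smyth on polynomials whose logarithmic Mahler measure vanishes. See \cite{Boyd} for that theorem, and \cite{Hajli} for an approach to it through amoebas.

\vspace{5 pt}

Two examples explain the form of Theorem~\ref{main}. In the first, $T'$ cannot be found by dividing out a subtorus contained in $\partial H$.

\begin{example}
Let $K = \C(z)$, let $X \subset \G_m^5$ be the surface parametrized by $(t,\, t-1,\, t+1,\, s,\, s-z)$, and let
\[
H = \{ v \in \R^5 : v_1 + v_2 + v_3 = 0, \ v_4 = \sqrt{2}\, v_5, \ v_1 > \sqrt{2}\, v_2 \}.
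\]
Then $\partial H$ contains no nonzero rational vector, and $X$ is not defined over $\C$. Projection to the first three coordinates takes $X$ to a curve $X'$ defined over $\C$, whose tropicalization has rays $e_1$, $e_2$, $e_3$, and $-e_1-e_2-e_3$. These miss the half plane $H'$. So we are in case (2), and $H$ is disjoint from $\adele(X)$.
\end{example}

\noindent In the second, case (1) holds for a general halfspace with a given boundary, and yet the adelic amoeba meets all halfspaces with that boundary.

\begin{example} \label{runge}
Write $\Log$ for the coordinatewise map $-\log|\cdot|$ on $(\C^*)^3$. Choose six disjoint closed discs of radius $3$ in $\C$, one for each face of the cube $[-1,1]^3$. Near each disc choose a holomorphic map $g$ to $(\C^*)^3$ such that $\Log g$ carries the disc isometrically onto a disc in the plane of the face, centered at the center of the face. The model is $g(z) = (e^{-1}, e^{-z}, e^{iz})$.

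By Runge's theorem, a single polynomial map $P$ with coefficients in $K = \Q(i)$ approximates all six maps as closely as we like. We may therefore arrange that on each disc $\Log P$, followed by central projection to the plane of the face, is within distance $1$ of $\Log g$. By Brouwer's theorem the image of this composite covers the face. Hence the curve $\Gamma \subset \G_m^3$ parametrized by $P$ has a complex amoeba that meets every open half line. For $X = \Gamma \times \G_m$, every open halfspace with boundary $\R \cdot e_4$ meets $\adele(X)$, although $X' = \Gamma$ has codimension two and $H'$ is a half line.
\end{example}

\section{Preliminaries}

In the function field case, $k$ is any field and $C$ is a smooth, projective, geometrically connected curve over $k$. Subvarieties are closed and geometrically integral. We normalize the absolute values $|\cdot|_p$ so that the product formula holds, and for number fields we use the normalization that gives the absolute Weil height.

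Let $M$ be the character lattice of $T$, and write $\chi^u$ for the character given by $u \in M$. We view elements of $M_\R$ as linear forms on $N_\R$, and fix dual Euclidean norms on the two spaces. The amoeba $\A_p(X)$ is the closure of the image of $X(\overline K_p)$ under $-\log|\cdot|_p$, and $\adele(X) = \bigcup_p \A_p(X)$.

We use the following standard facts \cite{BG, Gubler, MS}. Let $Z \subset T$ be a subvariety over a field $F$. A valuation $w: F[Z] \to \R \cup \{\infty\}$ determines the point $u \mapsto w(\chi^u)$ of $N_\R$. The points determined by valuations that are trivial on $F$ make up $\Trop(Z)$, and each of them comes from a real valuation of the field $F(Z)$. The set $\Trop(Z)$ is unchanged by extension of $F$. It is the support of a fan of pointed rational cones, of pure dimension $\dim Z$, whose maximal cones $\sigma$ carry positive multiplicities $m_\sigma$. We put $N_\sigma = N \cap \Span \sigma$.

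For any homomorphism $T \to T'$ we have $\phi(\Trop(Z)) = \Trop(Z')$. If $Z \to Z'$ is generically finite, $\tau$ is a maximal cone of $\Trop(Z')$, and $b$ is a general point of $\tau$, then the Sturmfels--Tevelev formula \cite{ST}, \cite[Section~13]{Gubler} says that
\begin{equation} \label{ST}
\deg(Z \to Z') \cdot m_\tau = \sum_{\sigma \, : \, b \in \phi(\sigma)} m_\sigma \, [N'_\tau : \phi(N_\sigma)].
\end{equation}

For nonarchimedean $p$, the amoeba $\A_p(X)$ is a finite union of polyhedra, and consists of the points determined by valuations of $K[X]$ that extend $-\log|\cdot|_p$ \cite[Section~2.2]{EKL}. There is a finite set $S_0$ of places, containing the archimedean ones, such that $\A_p(X) = \Trop(X)$ for $p \notin S_0$; see \cite{BG} and \cite[Section~2.3]{EKL}. In particular, $\adele(X)$ is closed and contains $\Trop(X)$.

\begin{lemma} \label{bounded}
The adelic amoeba lies within a bounded distance of $\Trop(X)$.
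\end{lemma}

\begin{proof}
Choose a tropical basis, that is, finitely many $f_i$ in the ideal of $X$ whose tropical hypersurfaces intersect in $\Trop(X)$. Let $g_i(v) \geq 0$ be the gap between the two smallest of the numbers $u(v)$, for $u$ an exponent of $f_i$. Then $g = \sum g_i$ is nonnegative, piecewise linear, and homogeneous, with zero set $\Trop(X)$. Working on simplicial cones where $g$ is linear, we see that the distance from $v$ to $\Trop(X)$ is $O(g(v))$. At a zero of $f_i$ over $\overline K_p$, the two largest terms have absolute values within a bounded ratio. So $g$ is bounded on each of the finitely many $\A_p(X)$ with $p \in S_0$.
\end{proof}

\section{Real projections of tropical varieties}

In this section $Z \subset T$ is an $r$-dimensional subvariety over any field, which we may take to be algebraically closed. We write $\Sigma = \Trop(Z)$ and $\Sigma' = \Trop(Z')$. The trivial torus is allowed as a quotient.

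\begin{theorem} \label{projection}
For every linear subspace $L \subset N_\R$,
\[
\codim (\Sigma + L) = \max_{T'} \big( \codim Z' - \dim \phi(L) \big).
\]
If $T'$ attains the maximum, then $\Sigma + L = \phi^{-1}(\Sigma' + \phi(L))$.
\end{theorem}

The letter $\sigma$ will always denote a maximal cone of $\Sigma$. Call a tuple of forms in $M_\R$ \emph{independent} if their restrictions to $\Span \sigma$ are linearly independent for some $\sigma$. For a subspace $W \subset M_\R$, let $\rho(W)$ be the largest rank of the restriction of $W$ to any $\sigma$. For an $r$-tuple $\ell$ of forms, let $\dt_\sigma \ell$ be its determinant with respect to a fixed basis of $N_\sigma$.

\begin{lemma} \label{degree}
There is a continuous symmetric function $D$ on $M_\R^r$ with the following properties.
\begin{enumerate}
\item For $u \in M^r$, $D(u)$ is the degree of $\chi^u : Z \to \G_m^r$, taken to be zero if this map is not dominant.
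\item If $a \in \R^r$ is not on the boundary of any $r$-dimensional cone $\ell(\sigma)$, then
\[
D(\ell) = \sum_{\sigma \, : \, a \in \ell(\sigma)} m_\sigma \, |\dt_\sigma \ell|.
\]
In particular, $D$ is positively homogeneous in each variable, and $D(\ell) > 0$ if and only if $\ell$ is independent.
\item For each $\ell' \in M_\R^{r-1}$ there are constants $c_\sigma \geq 0$ such that
\[
D(x, \ell') = \sum_\sigma c_\sigma \, |\dt_\sigma(x, \ell')| \quad \mbox{for all } x \in M_\R.
\]
They can be chosen so that $c_\sigma > 0$ whenever $\ker \ell' \cap \Span \sigma$ is a line that meets the relative interior of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $D(\ell)$ to be the average of the sum in (2) over $a$, with respect to the standard Gaussian measure. The measure of $\ell(\sigma)$ is bounded, and is continuous in $\ell$ where $\dt_\sigma \ell \neq 0$, so $D$ is continuous. Formula \eqref{ST} gives (1), and gives (2) for rational $\ell$ and almost all $a$. Taking a limit along a sequence of rational tuples, we get (2) for any $\ell$ and almost all $a$. The sum is locally constant in $a$ away from the stated boundaries, so (2) follows.

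For (3), choose $a' \in \R^{r-1}$ outside $\ell'(\tau)$ for every cone $\tau$ of $\Sigma$ with $\dim \ell'(\tau) < r-1$. Each set $I_\sigma = \sigma \cap \{ \ell' = a' \}$ is then an interval, possibly empty or unbounded, that meets the boundary of $\sigma$ in finitely many points. Let $n_\sigma$ be its number of unbounded ends. Averaging (2) over the two points $a = (\pm t, a')$, for $t$ large, gives the formula with $c_\sigma = n_\sigma m_\sigma / 2$. If $\ker \ell' \cap \Span \sigma$ is a line through the relative interior of $\sigma$, then every parallel line in $\Span \sigma$ has an unbounded end in $\sigma$, so $n_\sigma > 0$.
\end{proof}

\begin{lemma} \label{hodge}
Fix $r-2$ forms $\ell_3, \ldots, \ell_r$, and set $B(x,y) = D(x,y,\ell_3, \ldots, \ell_r)$. If $B(x,y) = 0$, then
\[
B(x,\lambda) \, B(y,\lambda') = B(x,\lambda') \, B(y,\lambda) \quad \mbox{for all } \lambda, \lambda' \in M_\R.
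\]
\end{lemma}

\begin{proof}
Consider the symmetric $4 \times 4$ matrix of values of $B$ on $x, y, \lambda, \lambda'$. Suppose first that all the forms lie in $M$. Choose a projective model of $Z$ on which the corresponding characters are morphisms to $\mathbb{P}^1$. The values of $D$ are then intersection numbers of pullbacks of $\mathcal{O}(1)$, which are nef. On an irreducible projective variety of dimension $r$, the pairing on divisors given by intersecting with $r-2$ fixed nef classes has at most one positive eigenvalue. This is the Hodge index theorem \cite[Section~1.6]{Lazarsfeld}; in any characteristic, one perturbs the nef classes to ample ones and cuts down to an irreducible surface. So our matrix has at most one positive eigenvalue. By homogeneity and continuity the same is true for real forms.

Such a quadratic form, taken modulo its radical, has no totally isotropic plane. Since $B(x,x) = B(x,y) = B(y,y) = 0$, the first two rows of the matrix must be linearly dependent.
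\end{proof}

The next lemma is an instance of the link between the Hodge index theorem and matroids developed in \cite{BH}. We give a direct proof.

\begin{lemma} \label{extension}
Every independent tuple in a subspace $W$ extends to an independent tuple in $W$ of length $\rho(W)$.
\end{lemma}

\begin{proof}
Suppose $(\ell_1, \ldots, \ell_e)$ is a maximal independent tuple in $W$ with $e < \rho(W)$. Then $e \geq 1$. We claim that any independent tuple $(y, \ell_2, \ldots, \ell_e)$ in $W$ is also maximal. Otherwise $(y, y', \ell_2, \ldots, \ell_e)$ is independent for some $y' \in W$. Form $B$ using $\ell_2, \ldots, \ell_e$ and $r-e-1$ general elements of $M_\R$. Then $B(y,y') > 0$, and $B(\ell_1, \lambda) > 0$ for general $\lambda$, whereas $B(\ell_1, y) = B(\ell_1, y') = 0$ by maximality. This contradicts Lemma~\ref{hodge}.

We may therefore replace the $\ell_i$, one at a time, by general elements of $W$. The resulting maximal tuple is linearly independent on a cone where $W$ has rank $\rho(W) > e$, which is absurd.
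\end{proof}

For any subspaces $W$ and $U$ of $M_\R$, we clearly have
\begin{equation} \label{easy}
\rho(W) \leq \rho(U) + \dim W/(W \cap U).
\end{equation}

\begin{proposition} \label{rational}
For every $W$, equality holds in \eqref{easy} for some rational $U$.
\end{proposition}

\begin{proof}
Let $d = \rho(W)$. If $d = r$ take $U = M_\R$, and if $d = 0$ take $U = \Sigma^\perp$. Assume $0 < d < r$. Enlarging $W$ cannot decrease the right side of \eqref{easy}, so we may assume that $W$ is maximal among subspaces with $\rho = d$. Call $\sigma$ \emph{full} if $W$ has rank $d$ on $\sigma$, and put $W_\sigma = W \cap \sigma^\perp$.

We claim that $W_{\sigma_0}$ is rational for every full cone $\sigma_0$. Let $\lambda$ be an element of the smallest rational subspace containing $W_{\sigma_0}$. Then $\lambda \in \sigma_0^\perp$, so we need only show that $\lambda \in W$. Suppose not. By maximality, $\rho(W + \R \lambda) = d+1$. Choose $\ell_2, \ldots, \ell_d \in W$ and $\lambda_1, \ldots, \lambda_{r-d} \in M_\R$ with the following properties.
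\begin{itemize}
\item[(a)] These $r-1$ forms cut out a line in $\Span \sigma_0$ that meets the relative interior of $\sigma_0$ and is not annihilated by $W$.
\item[(b)] For each full $\sigma$, the space $E_\sigma = W_\sigma + \Span(\ell_2, \ldots, \ell_d)$ is a hyperplane in $W$, and $E_\sigma = E_{\sigma_0}$ only if $W_\sigma = W_{\sigma_0}$.
\item[(c)] The tuple $(y, \lambda, \ell_2, \ldots, \ell_d, \lambda_2, \ldots, \lambda_{r-d})$ is independent for some $y \in W$.
\end{itemize}
This is possible. Conditions (b) and (c) hold on a dense open set of choices. Condition (a) is open, and it can be met by choosing forms that vanish at a fixed interior point of $\sigma_0$ not annihilated by $W$.

Form $B$ using $\ell_2, \ldots, \ell_d, \lambda_2, \ldots, \lambda_{r-d}$. No $d+1$ elements of $W$ are independent, so $B$ vanishes on $W \times W$. By Lemma~\ref{hodge} and (c), there is a constant $c$ with
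\begin{equation} \label{proportional}
B(x, \lambda_1) = c \, B(x, \lambda) \quad \mbox{for all } x \in W.
\end{equation}
Lemma~\ref{degree}(3) writes each of $B(x,\lambda_1)$ and $B(x,\lambda)$ as a sum of absolute values of linear functions of $x \in W$, one for each $\sigma$. If the function attached to $\sigma$ is nonzero, then $\sigma$ is full and the kernel of the function is $E_\sigma$.

In $B(x, \lambda_1)$ the term attached to $\sigma_0$ is nonzero, by (a). So the left side of \eqref{proportional} is not differentiable at any point of $E_{\sigma_0}$. On the other hand, if $\sigma$ is full and $E_\sigma = E_{\sigma_0}$, then the rational space $\sigma^\perp$ contains $W_{\sigma_0}$, by (b), and hence contains $\lambda$. The term attached to $\sigma$ in $B(x,\lambda)$ therefore vanishes. So the right side of \eqref{proportional} is differentiable at a general point of $E_{\sigma_0}$. This contradiction proves the claim.

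Now let $U$ be the largest rational subspace of $W$. By Lemma~\ref{extension} there is a full cone $\sigma$ on which $U$ has rank $\rho(U)$. By the claim, $U \cap \sigma^\perp = W_\sigma$. Hence $\dim U - \rho(U) = \dim W_\sigma = \dim W - d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projection}]
Put $W = L^\perp$, so that $\codim(\Sigma + L) = \dim W - \rho(W)$. Quotient tori $T'$ correspond to rational subspaces $U = M'_\R$, and
\[
\rho(U) = \dim Z', \qquad \dim (W \cap U) = \dim T' - \dim \phi(L).
\]
The dimension formula is thus a restatement of \eqref{easy} and Proposition~\ref{rational}.

Suppose $T'$ attains the maximum, and let $e = \dim Z'$. Let $\lambda_1, \ldots, \lambda_s$ be a basis for a complement of $W \cap U$ in $W$. Then $\rho(W) = e+s$, so we can extend this basis to a tuple $\lambda = (\lambda_1, \ldots, \lambda_{r-e})$ in $M_\R$ such that $(\phi, \lambda)$ is injective on some $\sigma$. We claim that
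\begin{equation} \label{onto}
(\phi, \lambda)(\Sigma) = \Sigma' \times \R^{r-e}.
\end{equation}

Choose an $e$-tuple $u$ in $M'$ that is linearly independent on every maximal cone $\tau$ of $\Sigma'$, and let $D'(u) > 0$ be its degree on $Z'$. Then $D(u,\lambda) > 0$. If $\lambda$ is integral, then $Z \to Z' \times \G_m^{r-e}$ is dominant of degree $D(u,\lambda)/D'(u)$. Multiplying \eqref{ST} for this map by $|\dt_\tau u|$ gives
\[
\sum_{\sigma \, : \, b \in (\phi,\lambda)(\sigma)} m_\sigma \, |\dt_\sigma(u,\lambda)| \; = \; m_\tau \, |\dt_\tau u| \, \frac{D(u,\lambda)}{D'(u)}
\]
for almost all $b \in \tau \times \R^{r-e}$. By homogeneity and a limit along rational tuples, as in Lemma~\ref{degree}(2), this identity holds for our real $\lambda$ as well. Its right side is positive, so almost every $b$ lies in the closed set $(\phi,\lambda)(\Sigma)$. This proves \eqref{onto}.

Now suppose $\phi(v) \in \Sigma'$. By \eqref{onto} there is a $v_1 \in \Sigma$ such that $v - v_1$ is annihilated by $U$ and by $\lambda$, and hence by $W$. So $v \in \Sigma + L$. It follows that $\phi^{-1}(\Sigma' + \phi(L)) \subset \Sigma + L$, and the reverse inclusion is clear.
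\end{proof}

\begin{corollary} \label{quotient}
Let $H$ be an open halfspace disjoint from $\Sigma$, and let $T'$ attain the maximum in Theorem~\ref{projection} for $L = \partial H$. Then $H'$ is disjoint from $\Sigma'$, and
\[
\codim Z' - \dim H' = \codim(\Sigma + L) - 1 \geq 0.
\]
\end{corollary}

\begin{proof}
Write $H = L + \R_{>0} \cdot v$. Then $v \notin \Sigma + L$, so $\phi(v) \notin \Sigma' + \phi(L)$. Hence $H'$ misses $\Sigma'$ and has dimension $\dim \phi(L) + 1$. If the maximum were zero, the trivial quotient would attain it, and $\Sigma + L$ would be all of $N_\R$.
\end{proof}

\section{Adelic amoebas over function fields} \label{section:ff}

Let $K = k(C)$, and let $Y$ be the closure of the image of $X$ under $T_K \to T_k$. Since $k(Y) \subset K(X)$ and $K(X)$ is regular over $k$, $Y$ is geometrically integral, of dimension $r$ or $r+1$. In every quotient torus we have $X' \subset Y'_K$ and $\dim Y' \leq \dim X' + 1$, and $X' = Y'_K$ exactly when $X'$ is defined over $k$.

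\begin{lemma} \label{cone}
The cone $\R_{>0} \cdot \adele(X)$ is equal to $\Trop(Y)$.
\end{lemma}

\begin{proof}
A valuation of $K[X]$ extending $-\log|\cdot|_p$ restricts to a valuation of $k[Y]$ that is trivial on $k$, so $\A_p(X) \subset \Trop(Y)$. Conversely, a point $v \in \Trop(Y)$ comes from a real valuation of $k(Y)$, which we extend to a real valuation $w$ of $K(X)$. If $w$ is trivial on $K$, then $v \in \Trop(X) \subset \adele(X)$. Otherwise $w|_K$ is a positive multiple of some $-\log|\cdot|_p$, and a positive multiple of $v$ lies in $\A_p(X)$.
\end{proof}

\begin{proposition} \label{ff}
If an open halfspace $H$ is disjoint from $\adele(X)$, then there is a quotient torus as in case \textup{(1)} or \textup{(2)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
By Lemma~\ref{cone}, $H$ is disjoint from $\Trop(Y)$. Corollary~\ref{quotient}, applied to $Y$, gives a quotient in which $\codim Y' \geq \dim H'$ and $H'$ is disjoint from $\Trop(Y') \supset \Trop(X')$. If (1) fails, then $\codim X' = \codim Y' = \dim H'$, so $X' = Y'_K$.
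\end{proof}

\section{Adelic amoebas over number fields} \label{section:nf}

Now let $K$ be a number field. We use the notation $\Sigma$, $\rho$, $D$, and the word independent, with $Z = X$. Let $M_0 \subset M$ be the saturated sublattice of characters whose restriction to $X$ is a constant root of unity.

For a tuple $\ell = (\ell_0, \ldots, \ell_r)$ in $M_\R$, we measure how far the adelic amoeba reaches into the corresponding halfspace by
\[
\eta(\ell) = \sup \Big\{ \frac{\ell_0(v)}{1 + |v|} \ : \ v \in \adele(X), \ \ell_1(v) = \cdots = \ell_r(v) = 0 \Big\} \geq 0.
\]
By Lemma~\ref{bounded}, the points $v/(1+|v|)$ for $v \in \adele(X)$, together with the unit vectors in $\Sigma$, form a compact set. Since $\Sigma \subset \adele(X)$, the number $\eta(\ell)$ is the maximum of $\ell_0$ on the part of this compact set where $\ell_1, \ldots, \ell_r$ vanish. Therefore $\eta$ is upper semicontinuous.

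\begin{proposition} \label{nf}
Let $\ell = (\ell_0, \ldots, \ell_r)$ be a basis of a subspace $W \subset M_\R$ with $\rho(W) = r$. Suppose that $\ell$ is a limit of tuples $\ell^{(j)}$ with $\eta(\ell^{(j)}) \to 0$. Then $W$ contains a nonzero element of $M_0 \otimes \R$.
\end{proposition}

We prepare for the proof with three lemmas. Let $f$ be a nonzero Laurent polynomial over $K$. For infinite $p$, let $h_p(f)$ be the average of $\log|f|_p$ over the compact torus. For finite $p$, let $h_p(f)$ be the logarithm of the Gauss norm of $f$. The height $h(f) = \sum_p h_p(f)$ is additive in $f$, vanishes on monomials, and is invariant under automorphisms of the torus. It is nonnegative, by the product formula, because $h_p(f) \geq \log|a|_p$ for the lexicographically first coefficient $a$ of $f$.

For a subvariety $V \subset \G_m^n \subset \mathbb{P}^n$, the essential minimum $\ess(V)$ is the infimum of the numbers $\theta$ such that the algebraic points of Weil height at most $\theta$ are Zariski dense in $V$. We need the following consequence of Zhang's theorem on successive minima \cite[Theorem~5.2]{Zhang}. See \cite{DP} for this formulation and for the identification of $h(f)$ with the normalized height of a hypersurface.

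\begin{ZI}
The essential minimum is finite. If $V \subset \G_m^{r+1}$ is cut out by an absolutely irreducible polynomial $f$, then $h(f) \leq (r+1) \deg(f) \ess(V)$.
\end{ZI}

Suppose $u = (u_0, \ldots, u_r) \in M^{r+1}$ is such that $\chi^u : X \to \G_m^{r+1}$ is generically finite. Let $f_u \in K[y_0, \ldots, y_r]$ be an equation for the pushforward cycle $(\chi^u)_* X$, not divisible by any $y_i$, and put $h(u) = h(f_u)$. Then $h(gu) = h(u)$ for $g \in GL_{r+1}(\Z)$.

\begin{lemma} \label{upper}
We have $h(u) = O(|u|^{r+1})$, with a constant independent of $u$.
\end{lemma}

\begin{proof}
The degree of $f_u$ in $y_i$ is the value of $D$ on the tuple $u$ with $u_i$ omitted, so $\deg f_u = O(|u|^r)$. A Zariski dense set of points of bounded height in $X$ maps to a Zariski dense set of points of height $O(|u|)$ in the image. Since $f_u$ is a power of an absolutely irreducible polynomial, up to a scalar, Zhang's Inequality gives the result.
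\end{proof}

\begin{lemma} \label{jensen}
Let $u_1, \ldots, u_r \in M$ be independent, with common kernel $V \subset N_\R$. There are positive measures $\mu_p$ on $\A_p(X) \cap V$, each of mass $D(u_1, \ldots, u_r)$, such that for every $u_0 \in M$,
\begin{equation} \label{slice}
\sum_p \int \max(u_0, 0) \, d\mu_p \leq h(u_0, \ldots, u_r).
\end{equation}
Equality holds if $V \cap \Sigma = \{0\}$. Furthermore,
\begin{equation} \label{moment}
\sum_p \int |v| \, d\mu_p(v) = O\big( \max_{1 \leq i \leq r} |u_i|^r \big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_y$ be the fiber of $(\chi^{u_1}, \ldots, \chi^{u_r}): X \to \G_m^r$ over $y$. For $y$ in a dense Zariski open set, $X_y$ consists of $D(u_1, \ldots, u_r)$ geometric points, and
\[
f_u(y_0, y) = b(y) \prod_{x \in X_y} \big( 1 - y_0 \, \chi^{-u_0}(x) \big), \qquad b(y) = f_u(0,y).
\]
For infinite $p$, place a unit mass at $-\log|x|_p$ for each $x \in X_y$, and average over $y \in (S^1)^r$ to get $\mu_p$. For finite $p$, let $y$ be the generic point, extend the Gauss norm of $K(y)$ to an algebraic closure, and let $\mu_p$ be the sum of the unit masses at the points $-\log|x|$, for $x \in X_y$. Jensen's formula in the first case, and multiplicativity of the Gauss norm in the second, give
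\[
h_p(f_u) = h_p(b) + \int \max(u_0,0) \, d\mu_p.
\]
Summing over $p$ and using $h(b) \geq 0$, we get \eqref{slice}.

The polynomial $b$ is the initial form of $f_u$ for the weight $(1,0,\ldots,0)$. If $V \cap \Sigma = \{0\}$, this weight is not in the tropical hypersurface $u(\Sigma)$ of $f_u$. Then $b$ is a monomial and $h(b) = 0$.

Finally, let $q = \lceil \max_{i \geq 1} |u_i| \rceil$, and apply \eqref{slice} and Lemma~\ref{upper} with $u_0$ equal to $\pm q$ times each element of a basis of $M$. Dividing by $q$ gives \eqref{moment}.
\end{proof}

Fix an embedding of $K$ in $\C$, and call the corresponding place $\infty$. Extend $u \mapsto d\chi^u/\chi^u$ linearly, to attach a one-form $\omega_\gamma$ on the smooth locus of $X(\C)$ to each $\gamma \in M_\C$.

\begin{lemma} \label{forms}
If $\lambda_1, \ldots, \lambda_r \in M_\R$ are independent, then $\omega_{\lambda_1} \wedge \cdots \wedge \omega_{\lambda_r}$ is not identically zero. If $\gamma \in M_\R$ and $\omega_\gamma = 0$, then $\gamma$ vanishes on $\Sigma$.
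\end{lemma}

\begin{proof}
Choose a smooth projective model of $X_\C$ on which the divisors of all characters are supported on a simple normal crossing divisor $\bigcup E_i$. Let $v_i \in N$ be given by the order of vanishing along $E_i$, so that $\omega_\gamma$ has residue $\gamma(v_i)$ along $E_i$. Near the center of a valuation, each character is a unit times a monomial in local equations of the $E_i$. Hence $\Sigma$ is covered by the cones spanned by those sets of $v_i$ whose divisors have a common point. This proves the second assertion.

It also shows that there are $r$ components through one point for which the matrix $(\lambda_a(v_i))$ is invertible. Its determinant is the iterated residue of $\omega_{\lambda_1} \wedge \cdots \wedge \omega_{\lambda_r}$ at that point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nf}]
In the first three steps we find a nonzero $\gamma \in W$ that vanishes on $\adele(X)$. If $r = 0$, then $X$ is a point $x$, the hypothesis gives $\ell_0(-\log|x|_p) \leq 0$ for all $p$, and $\gamma = \ell_0$ works by the product formula. So in these steps we assume $r \geq 1$.

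\medskip
\noindent \emph{Step 1: the heights grow slowly.}
A general $r$-tuple of forms has no common zero on $\Sigma \smallsetminus \{0\}$. By upper semicontinuity of $\eta$, we can therefore choose integers $q = q_j \to \infty$ and tuples $u = u^{(j)} \in M^{r+1}$ such that $u/q \to \ell$, $\eta(u/q) \to 0$, and $u_1, \ldots, u_r$ have no common zero on $\Sigma \smallsetminus \{0\}$. All limits below are taken along this sequence.

For $p \notin S_0$, the measure $\mu_p$ is concentrated at the origin. So Lemma~\ref{jensen} gives
\[
h(u) = \sum_{p \in S_0} \int \max(u_0, 0) \, d\mu_p \leq q \, \eta(u/q) \sum_{p \in S_0} \int (1 + |v|) \, d\mu_p = o(q^{r+1}).
\]
Now fix $g \in GL_{r+1}(\Z)$, and put $u' = gu$ and $\ell' = g\ell$. Suppose $u'_1, \ldots, u'_r$ are independent for large $j$, and let $\mu'_p$ be their measures. Since $h(\pm u_0', u_1', \ldots, u_r') = h(u)$, inequality \eqref{slice} shows that, for every place $p$,
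\begin{equation} \label{small}
\int |u'_0| \, d\mu'_p = o(q^{r+1}).
\end{equation}

\medskip
\noindent \emph{Step 2: some nonzero $\gamma \in W$ has $\omega_\gamma = 0$.}
Let $X^\circ$ be the set of smooth points of $X(\C)$ at which the forms $\omega_\lambda$, for $\lambda \in W$, span the cotangent space. It is Zariski open and, by Lemma~\ref{forms}, nonempty, so it is connected. For $x \in X^\circ$, the kernel of $W_\C \to T^*_x X$ is a line, and locally it has a holomorphic generator $\gamma(x)$. Let $z$ denote a local holomorphic branch of $-\log$, with values in $N_\C$, and let $\Log = \operatorname{Re} z$. This is a positive multiple of $-\log|\cdot|_\infty$. We claim that
\begin{equation} \label{tangent}
\langle \gamma(x), \Log x \rangle = 0 \quad \mbox{for all } x \in X^\circ.
\end{equation}

Suppose that the open set $\Omega$ where \eqref{tangent} fails is nonempty. For $x \in \Omega$, the forms in $W$ that vanish at $\Log x$ make up a hyperplane whose complexification does not contain $\gamma(x)$. So if $\lambda_1, \ldots, \lambda_r$ is a basis of this hyperplane, the functions $\lambda_i(z)$ are local holomorphic coordinates at $x$. Their real parts then have linearly independent differentials. This means that the map $\Omega \to S^r$ sending $x$ to the direction of $\ell(\Log x) \in \R^{r+1}$ is a submersion. Its image therefore contains a rational direction. Hence there are $x \in \Omega$ and $g \in GL_{r+1}(\Z)$ such that $\ell' = g \ell$ satisfies
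\[
\ell'_0(\Log x) > 0, \qquad \ell'_1(\Log x) = \cdots = \ell'_r(\Log x) = 0.
\]

The map $\zeta = (\ell'_1(z), \ldots, \ell'_r(z))$ is biholomorphic near $x$, and $\zeta(x) \in i\R^r$. On a small neighborhood $G$ of $x$, it is the uniform limit of the maps
\[
\zeta_j = (u'_1(z), \ldots, u'_r(z))/q.
\]
So, for large $j$, $\zeta_j(G)$ contains a fixed ball centered at $\zeta(x)$, and $u'_0 \circ \Log \geq c q$ on $G$ for a fixed $c > 0$. In particular $(\chi^{u'_1}, \ldots, \chi^{u'_r})$, which is given on $G$ by $\exp(-q \zeta_j)$, is dominant. Thus $u'_1, \ldots, u'_r$ are independent.

For any $y \in (S^1)^r$, the solutions $\xi \in \C^r$ of $\exp(-q \xi) = y$ form a coset of $(2\pi i/q) \Z^r$ in $i\R^r$. At least $c' q^r$ of them lie in our ball, for a fixed $c' > 0$. So the fiber over $y$ has at least $c' q^r$ points in $G$. By the definition of $\mu'_\infty$, the integral $\int |u'_0| \, d\mu'_\infty$ is at least a fixed positive multiple of $q^{r+1}$. This contradicts \eqref{small} and proves \eqref{tangent}.

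Apply $\overline\partial$ to \eqref{tangent}. Since $\gamma$ and $z$ are holomorphic, we get $\langle \gamma(x), d\overline z \rangle = 0$, and by conjugation $\langle \overline{\gamma(x)}, dz \rangle = 0$. Since $W$ is real, $\overline{\gamma(x)}$ lies in $W_\C$, so it is proportional to $\gamma(x)$. Thus the holomorphic map $[\gamma]: X^\circ \to \mathbb{P}(W_\C)$ takes only real values; compare the use of the logarithmic Gauss map in \cite{Mikhalkin}. It is therefore constant, equal to $[\gamma]$ for some nonzero $\gamma \in W$, and $\omega_\gamma = 0$.

\medskip
\noindent \emph{Step 3: $\gamma$ vanishes on $\adele(X)$.}
Let $M_1 = M \cap \Sigma^\perp$. This is the lattice of characters that are constant on $X$. By Lemma~\ref{forms}, $\gamma \in M_1 \otimes \R$, so $\gamma$ takes a constant value $a_p$ on each $\A_p(X)$.

Since $\rho(W) = r$, there is a permutation matrix $g$ such that $\ell'_1, \ldots, \ell'_r$ are independent. Write $\gamma = \sum c_i \ell'_i$. On the support of $\mu'_p$ the forms $u'_1, \ldots, u'_r$ vanish, so there
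\[
|a_p| = |\gamma(v)| \leq |c_0| \, |u'_0(v)|/q + o(1) \, |v|.
\]
Integrating, and using \eqref{small} and \eqref{moment}, we find that $|a_p| \, D(u'_1, \ldots, u'_r) = o(q^r)$. But $D(u'_1, \ldots, u'_r)/q^r$ tends to $D(\ell'_1, \ldots, \ell'_r) > 0$. Hence $a_p = 0$.

\medskip
\noindent \emph{Step 4: $\gamma$ lies in $M_0 \otimes \R$.}
Because $X$ is geometrically integral, the constant values of the characters in $M_1 = M \cap \Sigma^\perp$ lie in $K^*$. They are $S$-units for some finite set $S$ of places containing the infinite ones. The logarithmic map from the $S$-units to $\R^S$ has discrete image, and its kernel is the group of roots of unity. So $M_1/M_0$ embeds as a discrete subgroup of $\R^S$, and $(M_1/M_0) \otimes \R \to \R^S$ is injective. Since $\gamma$ vanishes on $\adele(X)$, it lies in $M_1 \otimes \R$ and maps to zero.
\end{proof}

\section{Proof of main results} \label{section:proof}

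We continue to write $\Sigma = \Trop(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $H$ is disjoint from $\adele(X)$. By Proposition~\ref{ff}, we may assume that $K$ is a number field. Put $L = \partial H$ and $W = L^\perp$. Since $H$ misses $\Sigma$, Corollary~\ref{quotient} gives a quotient as in case (1) unless $\codim(\Sigma + L) = 1$. So assume that $\dim W = d+1$ and $\rho(W) = d$.

Choose a basis of $W$ such that $H = \{ \ell_0 > 0, \ \ell_1 = \cdots = \ell_d = 0 \}$. Choose a cone $\sigma$ on which $W$ has rank $d$, and forms $\ell_{d+1}, \ldots, \ell_r$ that give a basis of $M_\R/(W + \sigma^\perp)$. Then $\ell = (\ell_0, \ldots, \ell_r)$ is a basis of a space $W_1$ with $\rho(W_1) = r$, and $\eta(\ell) = 0$. Proposition~\ref{nf}, applied to the constant sequence, gives a nonzero $\gamma \in W_1 \cap (M_0 \otimes \R)$. It vanishes on $\sigma$, and $W_1 \cap \sigma^\perp = W \cap \sigma^\perp$, so $\gamma \in W$.

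Let $T'$ be the quotient with character lattice $M_0$. Then $X'$ is a torsion point. The subspace $\phi(L)$ is proper, since $\gamma$ vanishes on it, and it has codimension at most one, since $\Sigma + L \subset \phi^{-1}(\phi(L))$. So $T'$ attains the maximum in Theorem~\ref{projection}, and Corollary~\ref{quotient} shows that we are in case (3).

We turn to the converse. In cases (2) and (3), every amoeba of $X'$ equals $\Trop(X')$. So $\phi(\adele(X))$ misses $H'$, and $\adele(X)$ misses $H$.

In case (1), $H$ misses $\Sigma$. Moreover, the union $E$ of the subspaces $\Span \sigma + \Span H$ is not all of $N_\R$, because its image under $\phi$ has dimension at most $\dim X' + \dim H' < \dim T'$. Choose a cocharacter $w \in N \smallsetminus E$. For $a \in K^*$ and $t = w(a)$, we have
\[
\A_p(tX) = \A_p(X) - \log|a|_p \cdot w.
\]
This set meets $H$ only if $\log|a|_p \cdot w \in \A_p(X) - H$. For $p \notin S_0$ that is impossible, since $\Sigma - H \subset E \smallsetminus \{0\}$. For $p \in S_0$, the set $\A_p(X) - H$ is within a bounded distance of $E$, by Lemma~\ref{bounded}, so it is impossible once $\big|\log|a|_p\big|$ is large. By weak approximation, some $a \in K^*$ has $|a|_p \neq 1$ for all $p \in S_0$. A high power of it gives the required $t$.
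\end{proof}

To compare Theorem~\ref{main} with Payne's Theorem and with $(*)$, we pass to a quotient of dimension $r+1$. Let $H$ have codimension $r$, and let $T'$ be as in Theorem~\ref{main}. Then $H'$ is an open halfspace of some codimension $e \leq r$, and $\dim X' \leq e$, with strict inequality in case (1). Take any quotient $T_1$ of $T'$ of dimension $e+1$, and any quotient $T_2$ of $T$ of dimension $r+1$ through which $T \to T_1$ factors. Write $X_1$ and $X_2$ for the closures of the images of $X$.

Then $X_1 \neq T_1$, and $X_2$ lies in the preimage of $X_1$, which is irreducible. If $X_2$ is a hypersurface, it equals this preimage and $\dim X_1 = e$. We are then in case (2) or (3), and $X_2$ is defined over $k$ or is a torsion translate of a subtorus, respectively. So in all cases \emph{the quotient $T_2$ violates $(*)$}.

When $\partial H$ is rational, we may take $T_1$ and $T_2$ to be the quotients by the subtori corresponding to $\partial H'$ and $\partial H$. This recovers Payne's Theorem.

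\begin{proof}[Proof of Corollary~\ref{EKL}]
Assume $(*)$. By Theorem~\ref{main} and the preceding paragraphs, $\adele(X)$ meets every open halfspace of codimension $r$. For the uniform statement, write these halfspaces as $H = \{ \ell_0 > 0, \ \ell_1 = \cdots = \ell_r = 0 \}$, with $\ell$ in the compact set of orthonormal $(r+1)$-tuples. The distance from $v \in H$ to $\partial H$ is then $\ell_0(v)$.

Let $K$ be a number field. If no $\epsilon$ exists, there are orthonormal tuples $\ell^{(j)} \to \ell$ with $\eta(\ell^{(j)}) \to 0$. Let $W$ be the span of $\ell$. If $\rho(W) < r$, then a general halfspace with boundary $W^\perp$ misses $\Sigma$ and falls under case (1), by Corollary~\ref{quotient}. As we have just seen, this contradicts $(*)$. So $\rho(W) = r$, and $M_0 \neq 0$ by Proposition~\ref{nf}. But then any quotient of dimension $r+1$ whose character lattice contains a primitive element of $M_0$ violates $(*)$.

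Let $K = k(C)$. Since $\Trop(Y)$ meets all of these halfspaces, every orthonormal $\ell$ maps it onto $\R^{r+1}$. So $\dim Y = r+1$, and the function $D$ attached to $Y$ has a positive lower bound on orthonormal tuples. By Lemma~\ref{degree}(2), there is a $c > 0$, independent of $\ell$, such that the closed cones $\ell(\sigma)$ with $|\dt_\sigma \ell| \geq c$ cover almost all of $\R^{r+1}$, and hence all of it. By Cramer's rule, $\Trop(Y)$ contains a point $v$ with $\ell(v) = (1, 0, \ldots, 0)$ and $|v|$ bounded independently of $\ell$. By Lemma~\ref{cone}, some positive multiple of $v$ lies in $\adele(X)$. Being a finite union of polyhedra, $\adele(X)$ agrees with a cone near the origin, so this multiple can be chosen with norm bounded below independently of $\ell$. It is the required point.

Finally, suppose $K = k(C)$ and $(*)$ fails for $T'$. Then $Y' \neq T'$, so $\Trop(Y')$ misses some rational open half line. As in \cite[Section~1]{Payne}, its preimage is a rational open halfspace of codimension $r$ that misses $\adele(X)$.
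\end{proof}

\end{document}
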